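# Sharp complexity bounds for spaces of integrable functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg represents an $L^p$-function on a bounded subset of $\mathbb R^d$ by its integrals over boxes and a modulus $l$. He proved this representation computably equivalent to the Cauchy representation. This paper determines the cost of that equivalence. For $1<p<\infty$, approximating a function to precision $2^{-n}$ takes $\Theta(2^{d\,l(n)})$ queries, and approximating its norm takes $\Theta(2^{d\,l(n-1)})$ queries. No constant is lost in the argument of $l$, however fast $l$ grows.

The representation is then characterized by a minimality property and extended to Sobolev spaces in any dimension. Sobolev embeddings are polynomial-time computable on convex domains. Differentiation is polynomial-time computable on cubes but not on triangles.

Finally, a sharp Fréchet–Kolmogorov Theorem is proven for all $1\le p<\infty$ and all $d$: the functions with modulus $l$ form a set of metric entropy $\Theta(2^{d\,l(n)})$.

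## 1 Introduction

Computable analysis treats a real function as an oracle that answers questions to any requested precision [Wei00]. For continuous functions the questions concern point values, and the resulting complexity theory is well developed [Ko91]. Kawamura and Cook [KC12] made this theory uniform by letting running times depend on a modulus of continuity. They also showed that their encoding is the weakest one with fast evaluation.

Solutions of differential equations are often sought among integrable functions, which have no point values. Steinberg [Ste17] proposed to ask for integrals over boxes instead. The role of the modulus of continuity is taken by an $L^p$-modulus $l$: a shift by at most $2^{-l(n)}$ changes the function by less than $2^{-n}$ in norm. His main theorem on the resulting representation $\xi_p$ is its computable equivalence to the Cauchy representation [Ste17, Theorem 3.8].

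The quantitative content of this theorem is loose. The translation to the Cauchy representation makes about
$$2^{\,d\,l\left(n+d\,l(n+1)/p+O(1)\right)}$$
queries. For the norm, the nesting of $l$ is avoided only by changing the representation [Ste17, Theorem 5.23]. For the metric entropy of the set $K^p_l$ of functions on $[0,1]$ with modulus $l$, the bounds are
$$2^{l(n-3)-4}-1\;\le\;|K^p_l|(n)\;\le\;2^{A\,l(n+2)+l(0)+B}+n+C,$$
the lower one for $l(n-3)\ge9$ [Ste17, Theorems 5.13 and 5.24].

Later work, like classical approximation theory, gives estimates up to a constant factor in the precision. Such a factor shifts the argument of $l$. This is harmless if $l(n+1)-l(n)$ is bounded, but second-order complexity theory has to deal with all moduli. For $l(n)=2^n$, a shift by one squares the bound.

### Content and organization

This paper removes the nesting, the factor $A$ and the shifts, in every dimension.

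Section 2 treats $L^p$-spaces. Theorem 2.4 shows that for $1<p<\infty$ the optimal numbers of queries are
$$\Theta\big(2^{d\,l(n)}\big)\ \text{ for the translation},\qquad \Theta\big(2^{d\,l(n-1)}\big)\ \text{ for the norm}.$$
The lower bounds hold for every $l$ above a fixed linear function. For $p=1$ these two quantities are determined only up to a shift by one in either direction.

It is remarked in [Ste17] that integration, even together with continuity, does not characterize $\xi_p$. Theorem 2.7 gives a characterization: $\xi_p$ is the weakest polynomially continuous representation with polynomial-time integration and shifts.

Section 3 takes up Sobolev spaces in several variables, which the conclusion of [Ste17] leaves open. Theorem 3.3 covers the embeddings, including the critical exponents. Theorem 3.4 and Proposition 3.5 show that the complexity of differentiation depends on the shape of the domain.

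Section 4 proves the sharp Fréchet–Kolmogorov Theorem 4.1:
$$c\,2^{d\,l(n)}\le |K^p_l|(n)\le C\,2^{d\,l(n)}\qquad(1\le p<\infty),$$
as soon as $l(n-1)$ exceeds a constant. The constants do not depend on $l$ or $n$. The case $p=1$ is critical and needs a separate argument.

### Sources and earlier work

The closest later results are those of Bacho and Ziegler [BZ25] and of Bacho, Selivanova and Ziegler [BSZ26]. They compare the $L^p$-modulus on the circle with rates of approximation. In particular, [BSZ26] bounds the step rate at $n$ by the modulus at $n+1$, which gives translations with $O(2^{l(n+O(1))})$ queries in dimension one. That paper also studies shifts and derivatives of individual $L^2$-functions. Schröder and Steinberg [SS17] relate running times to entropy in Banach spaces. Lim and Ziegler [LZ25] develop quantitative admissibility for compact spaces, and Definition 2.6 is modeled on their continuity condition.

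The methods of Kolmogorov and Tikhomirov [KT59] and Lorentz [Lor66] determine entropies up to a constant factor in the radius. Lemma 4.2 is their multiscale argument. When $l(n+1)-l(n)$ is bounded these methods already give the order in Theorem 4.1, and no novelty is claimed for that case.

Lemma 2.1 and its interpolation proof are known from work on the Jung constant of $L^p$ [WW75, Pic88]. The connection of that constant with sharp Jackson inequalities is due to Berdyshev [Ber68]; see also [Iva95]. The lower bounds on queries use the adversary method of information-based complexity [TWW88].

### Notational conventions

Throughout, $1\le p<\infty$ and $\Omega\subseteq\mathbb R^d$ is bounded and measurable. Fix an integer $R$ with $\Omega\subseteq[2-R,R-2]^d$ and put $D:=[-R,R]^d$. Functions on $\Omega$ are real-valued and extended by zero. Lebesgue measure is $\lambda$, the maximum norm on $\mathbb R^d$ is $|\cdot|$, and $e_i$ are the unit vectors. Positive constants $c,C$ may change from line to line. They depend on fixed data such as $d,p,\Omega$, but never on $f$, $l$ or $n$.

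Put $\tau_hf:=f(\cdot+h)$ and
$$w_p(f,t):=\sup_{|h|\le t}\|f-\tau_hf\|_{L^p(\mathbb R^d)}.$$
The index $p$ is usually omitted. For positive integers $k$ and $f$ vanishing outside $D$,
$$w(f,kt)\le k\,w(f,t),\qquad \|f\|_p\le\lceil 2R/t\rceil\,w(f,t).\tag{1}$$
The second inequality follows from the first by shifting $f$ off its support.

The grid $\mathcal G_{t,s}$ consists of the cubes $s+t(z+[0,1)^d)$ with $z\in\mathbb Z^d$. If $g$ is constant on the cubes of such a grid, integration over each cube gives
$$\|g-\tau_hg\|_p^p=\sum_{z\in\mathbb Z^d}\pi_z\,\|g-\tau_{tz}g\|_p^p,\qquad \pi_z:=\prod_i\max\{0,1-|z_i-h_i/t|\}.\tag{2}$$
The weights $\pi_z$ sum to one and $1-\pi_0\le d|h|/t$. Hence
$$w(g,\zeta t)\le2(d\zeta)^{1/p}\|g\|_p\quad(0<\zeta\le1),\qquad w_1(g,t)\le\sum_i\|g-\tau_{te_i}g\|_1.\tag{3}$$
For any $g\in L^p$, the Steklov mean $g^{[t]}:=t^{-d}\int_{[0,t]^d}\tau_yg\,dy$ satisfies
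$$\|g-g^{[t]}\|_p\le w(g,t),\qquad \|\partial_ig^{[t]}\|_p\le w(g,t)/t,\qquad w(g^{[t]},\cdot)\le w(g,\cdot).\tag{4}$$

### 1.1 Second-order representations

A string function $\varphi$ is **length-monotone** if $|a|\le|b|$ implies $|\varphi(a)|\le|\varphi(b)|$. Its **length** is $|\varphi|(k):=|\varphi(1^k)|$. A **second-order representation** is a partial surjection from the length-monotone functions onto a space, and preimages are called **names**.

**Second-order polynomials** $P(l,n)$ are built from $n$ and constants by addition, multiplication and application of $l$. A map is polynomial-time computable if an oracle machine transforms names $\varphi$ of arguments into names of values, in time $P(|\varphi|,k)$ on inputs of length $k$ [KC12]. A quantity bounded by some $P(|\varphi|,n)$ is called **polynomially bounded**.

A **modulus** is a function $l:\mathbb N\to\mathbb N$ with $l(n+1)>l(n)$ whenever $l(n)\neq0$. It is an **$L^p$-modulus** of $f$ if $w(f,2^{-l(n)})<2^{-n}$ for all $n$.

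**Definition 1.1** ([Ste17]). A length-monotone $\varphi$ is a **$\xi_p$-name** of $f\in L^p(\Omega)$ if $|\varphi|$ is an $L^p$-modulus of $f$ and, given a dyadic box $B$ and $1^k$, it returns a dyadic number at distance less than $2^{-k}$ from $\int_Bf$.

A **Cauchy name** of $f$ provides for each $n$ a dyadic step function at distance less than $2^{-n}$ from $f$ in $L^p(\Omega)$, given as a list of boxes and values.

The encoding conventions are the usual ones, as in [Ste17]. The oracle writes its answer in one step. Codes of dyadic numbers can be padded to any greater length, and approximations can be read from an initial segment. A query containing $1^k$ has length at least $k$.

Second-order polynomials in $|\varphi|$ can be evaluated in polynomial time. So, to compute a name in polynomial time, it suffices to compute the approximations in polynomial time and to show that some modulus is polynomially bounded. The answers can then be padded. This is used without further mention.

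## 2 $L^p$-spaces

### 2.1 Averaging over shifted grids

Set
$$J_p:=2^{-\min\{1/p,\,1-1/p\}}.$$
What matters below is that $J_p<1$ for $p>1$, while $J_1=1$.

**Lemma 2.1** (means and differences). *If $Q$ is a cube and $f_Q$ is the mean of $f\in L^p(Q)$, then*
$$\int_Q|f-f_Q|^p\le \frac{J_p^p}{\lambda(Q)}\int_Q\int_Q|f(x)-f(y)|^p\,dx\,dy.$$

*Proof.* Normalize the measure on $Q$ and put $\Gamma F(x):=\frac12\int(F(x,y)-F(y,x))\,dy$. The operator $\Gamma$ has norm at most one on $L^1$ and on $L^\infty$. Moreover,
$$\langle\Gamma F,u\rangle=\tfrac12\iint F(x,y)\,\overline{(u(x)-u(y))}\,dx\,dy,\qquad \iint|u(x)-u(y)|^2\,dx\,dy\le2\|u\|_2^2.$$
So its norm on $L^2$ is at most $2^{-1/2}$. By the Riesz–Thorin Theorem its norm on $L^p$ is at most $J_p$. Apply this to $F(x,y)=f(x)-f(y)$, for which $\Gamma F=f-f_Q$. ∎

Summing this estimate over a single grid loses a constant factor. Averaging over finitely many grids makes the loss arbitrarily small.

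**Definition 2.2.** Let $E_{t,s}f$ replace $f$ by its mean on each cube of $\mathcal G_{t,s}$. For a positive integer $M$ put
$$T_{t,M}f:=M^{-d}\sum_{s\in\frac tM\{0,\dots,M-1\}^d}E_{t,s}f.$$

This function is constant on the cubes of $\mathcal G_{t/M,0}$, and $\|T_{t,M}f\|_p\le\|f\|_p$.

**Lemma 2.3** (approximation). *For all $f\in L^p(\mathbb R^d)$,*
$$\|f-T_{t,M}f\|_p\le J_p\,(1+2/M)^{d/p}\,w(f,t).$$
*In particular, $\|f-E_{t,0}f\|_p\le3^d\,w(f,t)$.*

*Proof.* Let $\kappa(x,h)$ be the fraction of the $M^d$ grids in which $x$ and $x+h$ lie in the same cube. Convexity and Lemma 2.1 give
$$\|f-T_{t,M}f\|_p^p\le J_p^p\,t^{-d}\iint\kappa(x,h)\,|f(x)-f(x+h)|^p\,dx\,dh.$$
If $|h|\ge t$, then $\kappa(x,h)=0$. Otherwise, at least $M|h_i|/t-1$ points of $\frac tM\mathbb Z$ separate $x_i$ from $x_i+h_i$. These points are distinct modulo $t$, so each rules out a different value of $s_i$. Thus
$$\kappa(x,h)\le\prod_i\big(1-|h_i|/t+1/M\big).$$
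The integral of the right-hand side over $[-t,t]^d$ is $t^d(1+2/M)^d$. ∎

From now on put
$$\delta:=0\ \text{ if }p>1,\qquad\delta:=1\ \text{ if }p=1.$$
Fix a power of two $M$ and a dyadic number $\theta<1$ with $J_p(1+2/M)^{d/p}\le2^\delta\theta$, and write $T_m:=T_{2^{-m},M}$. If $l$ is an $L^p$-modulus of $f$, then
$$\|f-T_{l(n+\delta)}f\|_p<\theta\,2^{-n}.\tag{5}$$

### 2.2 The cost of the equivalence

**Theorem 2.4** (cost of the translation and of the norm). *Consider oracle machines that are given $n\ge1$ and a $\xi_p$-name of $f\in L^p(\Omega)$ of length $l$.*

1. *A dyadic step function at distance less than $2^{-n}$ from $f$ can be computed with $O(2^{d\,l(n+\delta)})$ queries.*
2. *Relative to $p$, a number at distance less than $2^{-n}$ from $\|f\|_p$ can be computed with $O(2^{d\,l(n-1+\delta)})$ queries.*

*In both cases the length of each query and the time per query are polynomial in $n$ and the value of $l$ in the exponent.*

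3. *If $\Omega$ has non-empty interior, there are $c,c_1>0$ with the following property. For every modulus $l$ with $l(k)\ge c_1(k+1)$ for all $k$, the zero function has a name of length $l$ on which, for all $n\ge2$, every machine for task 1 makes at least $c\,2^{d\,l(n-\delta)}$ queries and every machine for task 2 makes at least $c\,2^{d\,l(n-1-\delta)}$ queries.*

Some growth condition in item 3 is natural, since a name must be long enough to hold its answers.

*Proof of the upper bounds.* One query yields $m:=l(n+\delta)$. The function $T_mf$ vanishes outside $D$ and is constant on each of $(2RM)^d2^{dm}$ dyadic cubes. Each of its values is $2^{dm}M^{-d}$ times a sum of $M^d$ integrals of $f$ over dyadic cubes.

Query these integrals to precision $2^{-(n+dm+C)}$. For large enough $C$ this gives a dyadic step function $g$ with $\|g-T_mf\|_p\le(1-\theta)2^{-n}$. By (5), $\|f-g\|_p<2^{-n}$. By (1) the integrals are bounded by $C2^m$, so only $O(n+m+1)$ symbols of each answer have to be read. This proves item 1.

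For item 2 take $m:=l(n-1+\delta)$. By (5),
$$\|T_mf\|_p\le\|f\|_p<\|T_mf\|_p+2\theta\,2^{-n}.$$
So $\|T_mf\|_p+\theta2^{-n}$ is within $\theta2^{-n}$ of $\|f\|_p$, and it suffices to compute it with error less than $(1-\theta)2^{-n}$. Compute $g$ as before, with a larger $C$. Then sum the $O(2^{dm})$ terms of $\|g\|_p^p$ to precision $2^{-\lceil p\rceil(n+C)}$ and take the $p$-th root. ∎

The lower bounds here and in Section 4 use the following test.

**Lemma 2.5** (recognizing a modulus). *Let $l$ be a modulus with $l(k)\geq1$. Assume that $w(f,2^{-l(j)})<2^{-j}$ for all $j<k$, and that $\|f-\tau_hf\|_p\le2^{l(k)-k-1}|h|$ for all $h$. Then $l$ is an $L^p$-modulus of $f$.*

*Proof.* For $j\ge k$ one has $l(j)\ge l(k)+j-k$, and so $w(f,2^{-l(j)})\le2^{-j-1}$. ∎

*Proof of the lower bounds in Theorem 2.4.* Choose $\rho\in C_c^\infty((0,1))$ such that $\psi(x):=\prod_i\rho'(x_i)$ has $\|\psi\|_p=1$. The integral of $\psi$ over a box is a signed sum of the values of $\prod_i\rho(x_i)$ at the vertices. So it vanishes if no vertex lies in $(0,1)^d$.

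The function $h\mapsto\|\psi-\tau_h\psi\|_p$ is bounded by $\Lambda|h|$ for some $\Lambda$, and it attains its maximum $\gamma\le2$. If $p>1$, then $\gamma=2$ would force $\tau_h\psi=-\psi$ for some $h$ by strict convexity. This is impossible for a non-zero function of compact support. Thus $\gamma<2^{1+\delta}$ for every $p$.

Put $j:=n$ for task 1 and $j:=n-1$ for task 2. Put $k:=j-\delta$ and $r:=2\Lambda\,2^{-l(k)}$. For a cube $x_0+(0,r)^d\subseteq\Omega$ define
$$f(x):=2^{-j}\,r^{-d/p}\,\psi\big((x-x_0)/r\big).$$
Then $\|f\|_p=2^{-j}$ and, for all $h$,
$$\|f-\tau_hf\|_p<2^{1-k},\qquad \|f-\tau_hf\|_p\le2^{l(k)-k-1}|h|.$$
By Lemma 2.5, $l$ is an $L^p$-modulus of $f$ and of $-f$.

Take $c_1$ large enough for the following: $r\le1$; the set $\Omega$ contains at least $c\,r^{-d}$ disjoint open cubes of side $r$; and for all $i$, every number in $[-1,1]$ has a $2^{-i}$-approximation with a code of length $c_1(i+1)$.

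Let $\varphi_0$ be the name of zero that answers each string $a$ with a code of $0$ of length $l(|a|)$. Suppose that a machine makes $N$ queries to $\varphi_0$, where $2^dN<c\,r^{-d}$. Then one of the cubes contains no vertex of a queried box. Place $f$ in that cube. All answers received are correct for $f$ and for $-f$. Since all box integrals of $\pm f$ lie in $[-1,1]$, these answers extend to names of length $l$ of both functions.

The machine therefore gives the same output for $0$, $f$ and $-f$. In task 1 this contradicts $\|f-(-f)\|_p=2^{1-n}$. In task 2 it contradicts $\|f\|_p=2^{1-n}$. Hence $N\ge c\,2^{d\,l(k)}$. ∎

### 2.3 Minimality

In this subsection $\Omega=[0,1]^d$, and real vectors carry their standard representation. **Integration** is the map $(f,x,y)\mapsto\int_{[x,y]}f$ for $x,y\in\Omega$. The **shift** is the map $(f,h)\mapsto\chi_\Omega\,\tau_hf$ for $h\in[-1,1]^d$.

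**Definition 2.6.** A second-order representation $\xi$ of $L^p(\Omega)$ is **polynomially continuous** if there is a second-order polynomial $P$ such that $\|\xi(\varphi)-\xi(\psi)\|_p\le2^{-n}$ whenever the names $\varphi,\psi$ agree on all strings of length at most $P(|\varphi|,n)$.

**Theorem 2.7** (minimality). *The representation $\xi_p$ is polynomially continuous and renders integration and the shift polynomial-time computable. Every second-order representation of $L^p(\Omega)$ with these three properties is polynomial-time translatable to $\xi_p$.*

*Proof.* Polynomial continuity of $\xi_p$ follows from Theorem 2.4(1), because the queries made there have polynomially bounded length. Polynomial-time integration is [Ste17, Theorem 3.7].

The integrals of $g:=\chi_\Omega\tau_hf$ over boxes are integrals of $f$ over shifted and clipped boxes. It remains to bound a modulus of $g$. For each $y$ there is a set $A$ with $\lambda(A)\le2d|y|$ and
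$$\|g-\tau_yg\|_p\le w(f,|y|)+\|\chi_Af\|_p.$$
Lemma 2.3 and the estimate $\|E_{t,0}f\|_\infty\le t^{-d/p}\|f\|_p$ give
$$\|\chi_Af\|_p\le3^dw(f,t)+\big(2d|y|\,t^{-d}\big)^{1/p}\|f\|_p.$$
Take $t=2^{-l(n+C)}$ and use $\|f\|_p\le C2^{l(0)}$. This shows that $g$ has a polynomially bounded modulus.

Now let $\xi$ have the three properties, and let $\varphi$ be a $\xi$-name of $f$. Integration supplies the approximations required for a $\xi_p$-name. The modulus is extracted from a running time, as in [KC12].

All $h\in[-1,1]^d$ have names $\zeta_h$ of one fixed linear length. They can be chosen so that $\zeta_h$ agrees with $\zeta_0$ on strings of length at most $k$ whenever $|h|<2^{-k}$. On the oracles $\varphi,\zeta_h$, the machine for the shift computes a name $\psi_h$ of $\chi_\Omega\tau_hf$ within a polynomial time bound $P'(|\varphi|,\cdot)$ that does not depend on $h$. In particular, $\psi_0$ is a name of $f$ of length at most $P'(|\varphi|,\cdot)$. With $P$ from Definition 2.6, put
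$$k_n:=P\big(P'(|\varphi|,\cdot),n\big),\qquad\nu(n):=P'(|\varphi|,k_n).$$

Let $|h|<2^{-\nu(n)}$. On inputs of length at most $k_n$ the machine cannot distinguish $\zeta_h$ from $\zeta_0$. So $\psi_h$ and $\psi_0$ agree on those inputs, and $\|f-\chi_\Omega\tau_hf\|_p\le2^{-n}$.

The same holds for $-h$. The norm of $\tau_hf$ outside $\Omega$ equals the norm of $f$ on the points $y\in\Omega$ with $y-h\notin\Omega$. There $\tau_{-h}f$ vanishes, so this norm is also at most $2^{-n}$. Therefore $\|f-\tau_hf\|_p\le2^{1-n}$, and $f$ has a polynomially bounded modulus. ∎

## 3 Sobolev spaces

In this section $\Omega$ is non-empty, bounded, open and convex, and $m\ge1$. Weak derivatives are taken in $\Omega$ and then extended by zero. For a multi-index, $|\alpha|$ denotes its order. The norm of $W^{m,p}=W^{m,p}(\Omega)$ is $\|f\|_{m,p}:=\sum_{|\alpha|\le m}\|\partial^\alpha f\|_p$.

### 3.1 Representing $W^{m,p}$

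**Definition 3.1.** A length-monotone $\varphi$ is a **$\xi_{m,p}$-name** of $f\in W^{m,p}$ if it approximates the box integrals of $f$ as in Definition 1.1, and $|\varphi|$ is an $L^p$-modulus of every $\partial^\alpha f$ with $|\alpha|=m$. Put $\xi_{0,p}:=\xi_p$.

For the unit interval this is the definition in [Ste17]. The arguments there use the continuity of weakly differentiable functions, which fails for $d\geq2$. The next lemma replaces it. It uses the standard smoothing by dilation towards interior points.

**Lemma 3.2** (decomposition). *There is a second-order polynomial $P$ with the following property. If $f$ has a $\xi_{m,p}$-name of length $l$, then for each $n$ one can write $f=u+v$, where $\|u\|_{m,p}\le2^{-n}$, the function $v$ is smooth on $\overline\Omega$, and all derivatives of $v$ of order at most $m+1$ are bounded by $2^{P(l,n)}$.*

*Proof.* Fix a dyadic cube $U\subseteq\Omega$ and cut it into equal dyadic cubes $Q$, at least $m$ along each edge. A polynomial of degree less than $m$ with integral zero over every $Q$ vanishes. Indeed, in one variable it would have $m$ zeros, and the general case is a tensor product. The usual argument from Rellich's compactness theorem therefore gives
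$$\|f\|_{m,p}\le C\sum_{|\alpha|=m}\|\partial^\alpha f\|_p+C\sum_Q\Big|\int_Qf\Big|.$$
The first sum is at most $C2^{l(0)}$ by (1). The second is at most $C2^{l(C)}$, since the answers to finitely many fixed queries have at most $l(C)$ symbols. So $\|f\|_{m,p}\le C2^{l(C)}$.

Fix a non-negative $\rho\in C_c^\infty(\Omega)$ of integral one. For $0<t\le\frac12$ and $x\in\Omega$ put
$$A_tg(x):=\int g\big((1-t)x+ty\big)\rho(y)\,dy=t^{-d}\int_\Omega g(z)\,\rho\Big(\frac{z-(1-t)x}{t}\Big)dz.$$
The first form shows that $A_t$ has norm at most $2^d$ on $L^p(\Omega)$ and that $\partial^\alpha A_tf=(1-t)^{|\alpha|}A_t\partial^\alpha f$. Integrating along the segment from $x$ to $(1-t)x+ty$ gives
$$\|g-A_tg\|_{L^p(\Omega)}\le Ct\sum_i\|\partial_ig\|_{L^p(\Omega)}\qquad(g\in W^{1,p}).$$
For arbitrary $g\in L^p(\Omega)$, apply this to $g^{[t]}$ and use (4) to get $\|g-A_tg\|_{L^p(\Omega)}\le Cw(g,t)$. Using the first estimate for the lower derivatives of $f$ and the second for the highest ones,
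$$\|f-A_tf\|_{m,p}\le Ct\,\|f\|_{m,p}+C\sum_{|\alpha|=m}w(\partial^\alpha f,t).$$
For $t:=2^{-(l(n+C)+l(C)+n+C)}$ with large enough $C$, this is at most $2^{-n}$. By the second form of $A_t$, the derivatives of $v:=A_tf$ up to order $m+1$ are bounded by $Ct^{-d-m-1}\|f\|_1$. ∎

### 3.2 Embeddings

Equip $C(\overline\Omega)$ with its standard representation. A name approximates the values at dyadic points of $\overline\Omega$, and its length is a modulus of continuity.

**Theorem 3.3** (Sobolev embeddings). *The following inclusions are polynomial-time computable:*

1. *$W^{m,p}\hookrightarrow W^{k,q}$, if $0\le k\le m$, $1\le q<\infty$ and $m-d/p\ge k-d/q$;*
2. *$W^{m,p}\hookrightarrow C(\overline\Omega)$, if $mp>d$, or if $p=1$ and $m\ge d$.*

*Proof.* Bounded convex domains are Lipschitz domains, so these inclusions are bounded operators by the Sobolev Embedding Theorem [AF03, Theorem 4.12]. Write $f=u+v$ as in Lemma 3.2.

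For item 1 the box integrals stay the same. Let $|\beta|=k$ and $t\le1$. For $|h|\le t$, the symmetric difference of $\Omega$ and $\Omega+h$ has measure at most $Ct$. Thus
$$w_q(\partial^\beta f,t)\le2\|\partial^\beta u\|_q+w_q(\partial^\beta v,t)\le C2^{-n}+Ct^{1/q}2^{P(l,n)}.$$
So $\partial^\beta f$ has a polynomially bounded $L^q$-modulus.

For item 2, the same decomposition gives
$$|f(x)-f(y)|\le C2^{-n}+C2^{P(l,n)}|x-y|\qquad(x,y\in\overline\Omega).$$
So $f$ has a polynomially bounded modulus of continuity. For dyadic $x\in\overline\Omega$ and dyadic $t\in(0,1)$, the dyadic cube $(1-t)x+tU$ lies in $\overline\Omega$, within distance $Ct$ of $x$. The mean of $f$ over this cube approximates $f(x)$ to precision $2^{-n}$ for some $t=2^{-j}$ with polynomially bounded $j$. This mean is obtained from one query. ∎

### 3.3 Differentiation

**Theorem 3.4** (differentiation). *For $\Omega=(0,1)^d$ and $|\beta|\le m$, the operator $\partial^\beta:W^{m,p}\to W^{m-|\beta|,p}$ is polynomial-time computable.*

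*Proof.* The length of the given name is already a modulus of the highest derivatives of $g:=\partial^\beta f$. It remains to integrate $g$ over a dyadic box $B$, which may be assumed to lie in $[0,1]^d$.

For $t=2^{-j}<1/m$ put $B':=B\cap[0,1-mt]^d$ and $\Delta:=\prod_i(\tau_{te_i}-\mathrm{id})^{\beta_i}$. On $B'$, the function $t^{-|\beta|}\Delta f$ is an average of shifts $\tau_yg$ with $y\in[0,mt]^d$. On the strip $x_i>1-mt$ the shift $\tau_{mte_i}g$ vanishes, so the integral of $|g|$ over this strip is at most $w_1(g,mt)$. Consequently
$$\Big|\int_Bg-t^{-|\beta|}\int_{B'}\Delta f\Big|\le(d+1)\,w_1(g,mt).$$
By Theorem 3.3(1) with $q=1$, a polynomially bounded $j$ makes the right-hand side smaller than $2^{-n-1}$. Finally, $\int_{B'}\Delta f$ is a signed sum of $2^{|\beta|}$ integrals of $f$ over dyadic boxes. Query each to precision $2^{-(n+mj+m+2)}$. ∎

Unlike the embeddings, this result does not extend to all convex domains.

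**Proposition 3.5** (triangles). *For $\Omega=\{x\in\mathbb R^2\mid x_1,x_2>0,\ x_1+x_2<1\}$, the operator $\partial_1:W^{1,p}\to L^p$ is not polynomial-time computable.*

*Proof.* Take a non-negative $\rho\in C_c^\infty((-1,1)^2)$ with $\rho(0)>0$. Put
$$\Psi:=(x_1+x_2)^2\rho,\qquad\psi:=\partial_1\partial_2\Psi,\qquad H:=\{x_1+x_2<0\}.$$
The function $\chi_H\Psi$ has a Lipschitz gradient, and $\partial_1\partial_2(\chi_H\Psi)=\chi_H\psi$. So $\chi_H\psi$ has integral zero over every box with no vertex in $(-1,1)^2$. On the boundary of $H$ one has $\psi=2\rho$.

For small $r$ there are at least $c/r$ disjoint squares $z+(-r,r)^2$ in the positive quadrant with $z$ on the hypotenuse. For each of them let $f(x):=r^2\psi((x-z)/r)$ on $\Omega$. The first and second derivatives of $f$ are bounded independently of $r$ and $z$, so $w(\partial_if,t)\le Ct^{1/p}$ for $t\le1$. Hence there is one linear function $l$ such that all these $f$, and zero, have names of length $l$. Furthermore,
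$$\int_\Omega\partial_1f=\int_0^1f(1-y,y)\,dy=c_0r^3,\qquad c_0:=2\int\rho(-y,y)\,dy>0.$$

Choose $r$ with $c_0r^3=2^{1-n}$. A machine that approximates $\int_\Omega\partial_1f$ with error less than $2^{-n}$ must distinguish each of these functions from zero. As in the proof of Theorem 2.4(3), on a name of zero of length $l$ it has to query a box with a vertex in each square. This takes at least $c\,2^{n/3}$ queries, whereas $P(l,O(n))$ is polynomial in $n$ for every second-order polynomial $P$. ∎

## 4 The size of the Fréchet–Kolmogorov sets

Let $\Omega$ again be bounded and measurable. The **metric entropy** $|K|(n)$ of $K\subseteq L^p(\Omega)$ is the least $k$ such that $K$ is covered by $2^k$ balls of radius $2^{-n}$ with centers in $L^p(\Omega)$. The results below hold for both open and closed balls. For a modulus $l$ put
$$K^p_l:=\{f\in L^p(\Omega)\mid l\text{ is an }L^p\text{-modulus of }f\}.$$

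**Theorem 4.1** (Fréchet–Kolmogorov). *Let $1\le p<\infty$. There is a constant $C$ such that for every modulus $l$ and every $n$,*
$$|K^p_l|(n)\le C\,2^{d\,l(n)}.$$
*If $\Omega$ has non-empty interior, there are $c,c_2>0$ such that for every modulus $l$ and every $n\ge1$ with $l(n-1)\ge c_2$,*
$$|K^p_l|(n)\ge c\,2^{d\,l(n)}.$$

The condition on $l(n-1)$ cannot be dropped. For $p=1$, $\Omega=[0,1]^d$ and $l(n-1)=0$, every $f\in K^1_l$ has $\|f\|_1<2^{-n}$, whatever the value of $l(n)$.

### 4.1 Covering step functions

For the upper bound, centers in $L^p(\mathbb R^d)$ may be used, because restricting them to $\Omega$ does not increase distances. Let $V_j$ be the space of functions that vanish outside $D$ and are constant on the cubes of $\mathcal G_{2^{-j},0}$. Its dimension is $(2R)^d2^{dj}$.

**Lemma 4.2** (nets). *For each $\eta\in(0,1]$ there is a constant $C_\eta$ such that for all $j$ and $\varepsilon>0$, the set $\{g\in V_j\mid w(g,2^{-j})\le\varepsilon\}$ has an $\eta\varepsilon$-net in $V_j$ with at most $2^{C_\eta2^{dj}}$ elements.*

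*Proof.* For $0\le i\le j$ put $E_i:=E_{2^{-i},0}$ and $\varepsilon_i:=2^{j-i}\varepsilon$. By (1) and Lemma 2.3,
$$\|E_0g\|_p\le2R\,\varepsilon_0,\qquad\|g-E_ig\|_p\le3^d\varepsilon_i.$$
Starting from $g_{-1}:=0$, choose successively $g_i\in V_i$ with $\|E_ig-g_i\|_p\le\eta\varepsilon_i$. Once $g_{i-1}$ is chosen, $E_ig$ lies in the ball of radius $C\varepsilon_i$ around $g_{i-1}$ in $V_i$. By comparison of volumes, this ball has an $\eta\varepsilon_i$-net with at most $(1+2C/\eta)^{\dim V_i}$ elements. Take $g_i$ from that net. The assertion follows because $E_jg=g$ and $\sum_{i\le j}\dim V_i\le2\dim V_j$. ∎

*Proof of the upper bound for $p>1$.* Let $f\in K^p_l$, $m:=l(n)$ and $2^j:=M2^m$. Then $T_mf\in V_j$. By (5), $\|f-T_mf\|_p<\theta2^{-n}$, and therefore $w(T_mf,2^{-j})\le3\cdot2^{-n}$. Apply Lemma 4.2 with $\varepsilon=3\cdot2^{-n}$ and $\eta=(1-\theta)/3$. ∎

### 4.2 The critical case $p=1$

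Since $J_1=1$, approximation by means leaves no room for rounding. The proof uses local medians instead. It shows that whatever room they leave, however small, controls the variation of the local quartiles.

*Proof of the upper bound for $p=1$.* Put $j:=l(n)+1$ and $t:=2^{-j}$. After multiplying by $2^n$, it suffices to find $2^{C2^{dj}}$ functions such that every $f\in L^1(\Omega)$ with $w(f,2t)<1$ is at distance less than one from one of them.

**Choice of a grid.** For a cube $Q$ of side $t$ and $y\in\mathbb R$ put
$$u_Q(y):=2t^{-d}\lambda\big(Q\cap\{f\le y\}\big)-1,\qquad\phi_Q(y):=t^{-d}\int_Q|f-y|.$$
The function $\phi_Q$ is convex with right derivative $u_Q$. Let $a_Q\le\mu_Q\le b_Q$ be the least $y$ at which $u_Q(y)$ is at least $-\frac12$, $0$ and $\frac12$, respectively. Writing distances on the real line as integrals over levels gives
$$\phi_Q(\mu_Q)=\tfrac12\int(1-|u_Q|)\,dy,\qquad t^{-2d}\int_Q\int_{Q'}|f(x)-f(x')|\,dx'dx=\tfrac12\int(1-u_Qu_{Q'})\,dy.$$
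Put
$$I_Q:=\int|u_Q|(1-|u_Q|)\,dy,\qquad X_{Q,Q'}:=\int(u_Q-u_{Q'})^2\,dy.$$
The identity
$$2(1-uv)=(1-|u|)+(1-|v|)+|u|(1-|u|)+|v|(1-|v|)+(u-v)^2$$
now yields
$$t^{-2d}\int_Q\int_{Q'}|f(x)-f(x')|\,dx'dx=\frac{\phi_Q(\mu_Q)+\phi_{Q'}(\mu_{Q'})}2+\frac{I_Q+I_{Q'}+X_{Q,Q'}}4.\tag{6}$$

Take $Q'=Q+te_i$, multiply by $t^d$, and sum over $Q\in\mathcal G_{t,s}$. The mean of the resulting left-hand side over $s\in[0,t)^d$ is
$$t^{-2d}\int_{[0,t)^d}\int_{[0,t)^d}\|f-\tau_{x'-x+te_i}f\|_1\,dx'dx\le w(f,2t)<1.$$
So there is an $s$ for which the average of these sums over $i=1,\dots,d$ is less than one. Fix such an $s$. Let $a,\mu,b$ be the step functions on $\mathcal G_{t,s}$ with values $a_Q,\mu_Q,b_Q$. They vanish on cubes that miss $\Omega$. Put
$$I:=t^d\sum_QI_Q,\qquad X:=t^d\sum_i\sum_QX_{Q,Q+te_i},\qquad S:=1-\|f-\mu\|_1.$$
By (6), $\|f-\mu\|_1+I/2+X/(4d)<1$. Therefore
$$0<S\le1,\qquad I\le2S,\qquad X\le4dS.\tag{7}$$

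**Variation of the quartiles.** For $y$ strictly between $a_Q$ and $a_{Q'}$, the values $u_Q(y)$ and $u_{Q'}(y)$ lie on different sides of $-\frac12$. Either they differ by at least $\frac14$, or both lie in $[-\frac34,-\frac14]$, where $|u|(1-|u|)\ge\frac3{16}$. Hence
$$|a_Q-a_{Q'}|\le16\,(I_Q+X_{Q,Q'}).$$
The same argument at $\frac12$ applies to $b$. By (3) and (7),
$$w(a,t),\ w(b,t)\le16(dI+X)\le96\,dS.\tag{8}$$

Outside $[a_Q,b_Q)$ one has $|u_Q|\ge\frac12$, so $\phi_Q(\mu_Q)\le\frac12(b_Q-a_Q)+I_Q$. Summing and using (1), (7) and (8) gives
$$1-S\le\tfrac12(\|a\|_1+\|b\|_1)+I\le CS/t.$$
Thus $S\ge ct$.

**Locating the median.** On $[a_Q,b_Q)$ one has $|u_Q|\le\frac12$. So $\phi_Q(a_Q)$ and $\phi_Q(b_Q)$ exceed $\phi_Q(\mu_Q)$ by at most $\int_{a_Q}^{b_Q}|u_Q|\le2I_Q$.

The longer of the intervals $[a_Q,\mu_Q]$ and $[\mu_Q,b_Q]$ contains a point
$$g_Q=a_Q+\kappa_Q(b_Q-a_Q),\qquad\kappa_Q\in\{0,\tfrac1{16},\dots,1\},$$
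whose distance from $\mu_Q$ is at most one eighth of the length of that interval. By convexity, $\phi_Q(g_Q)\le\phi_Q(\mu_Q)+I_Q/4$. The corresponding step function $g=a+\kappa(b-a)$ satisfies
$$\|f-g\|_1\le1-S+I/4\le1-S/2.\tag{9}$$

**Counting.** Make the following choices.

- Choose a power of two $S_0$ with $S_0\le S<2S_0$. Since $ct\le S\le1$, there are $O(j)$ possibilities.
- The functions $\tau_sa$ and $\tau_sb$ lie in $V_j$. By (8) and Lemma 4.2, choose $a',b'\in V_j$ within $S_0/16$ of them, from a set of $2^{C2^{dj}}$ functions that depends only on $j$ and $S_0$.
- Record $\tau_s\kappa$ on $D$. There are $17^{\dim V_j}$ possibilities.

These data determine $g':=a'+(\tau_s\kappa)(b'-a')\in V_j$, and $\|g'-\tau_sg\|_1\le S_0/8$. By (1) and (9), $\|g'\|_1\le C/t$.

Finally, round $s$ to a point $s'$ of a fixed lattice of mesh $c't^3$. There are $O(t^{-2d})$ possibilities. By (3), for a small enough constant $c'$,
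$$\|\tau_{-s}g'-\tau_{-s'}g'\|_1\le2d\,c't^2\cdot C/t\le S_0/8.$$
Together with (9) this gives
$$\|f-\tau_{-s'}g'\|_1\le1-S/2+S_0/4<1.$$
The total number of possibilities for $\tau_{-s'}g'$ is at most $2^{C2^{dj}}$. ∎

### 4.3 Random signs

The usual packing argument loses a factor of two in the radius. The following proof avoids this by counting directly how many test functions fit into one ball. It uses Hoeffding's inequality [Hoe63]: for independent uniform signs $\sigma_1,\dots,\sigma_k$, numbers $v_\nu\in[-1,1]$, $k\le N$ and $\beta>0$,
$$\Pr\Big[\sum_\nu\sigma_\nu v_\nu\ge2\beta N\Big]\le e^{-2\beta^2N}.\tag{10}$$

*Proof of the lower bound in Theorem 4.1.* Since $2^{1-1/p}<2$, there is a $\beta\in(0,\frac18]$ with
$$\gamma:=\big(2^{p-1}+(2^p+2)\beta\big)^{1/p}<2(1-3\beta).$$
Fix $\zeta\in(0,1]$ with $2(d\zeta)^{1/p}\le\beta$. Fix a cube $U$ of side $r$ whose closed $r$-neighborhood lies in $\Omega$, and an integer $c_3$ with $2^{c_3}\ge4d/(\zeta r)$. Put
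$$L:=2^{l(n)-c_3},\qquad N:=L^d,\qquad t:=r/L.$$
Taking $c_2$ large makes $L$ as large as needed below. Cut $U$ into $N$ cubes $Q_\nu$ of side $t$. For $\sigma\in\{\pm1\}^N$ put
$$g_\sigma:=r^{-d/p}\sum_\nu\sigma_\nu\chi_{Q_\nu},$$
so that $\|g_\sigma\|_p=1$.

Call $\sigma$ *good* if for every $z\in\mathbb Z^d\setminus\{0\}$ at most $(\frac12+\beta)N$ of the pairs $(\nu,\nu+z)$ carry different signs. For fixed $z$ these pairs form disjoint paths, so the products $\sigma_\nu\sigma_{\nu+z}$ are independent uniform signs. Only $|z|<L$ matters. By (10), the fraction of $\sigma$ that are not good is at most $2^dNe^{-2\beta^2N}\le\frac12$.

Let $\sigma$ be good and $|z|\le\beta L/d$. There are at most $2\beta N$ cubes on which exactly one of $g_\sigma$ and $\tau_{tz}g_\sigma$ is non-zero. So
$$\|g_\sigma-\tau_{tz}g_\sigma\|_p^p\le2^p(\tfrac12+\beta)+2\beta=\gamma^p.$$
For $L\ge2d/\beta$, formula (2) turns this into
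$$w\big(g_\sigma,\beta r/(2d)\big)\le\gamma.\tag{11}$$

Define
$$\alpha:=\frac{2^{-n}}{1-3\beta}<2^{1-n},\qquad f_\sigma:=\alpha\,g_\sigma^{[\zeta t]}\in L^p(\Omega).$$
By (3) and (4), $\|g_\sigma-f_\sigma/\alpha\|_p\le w(g_\sigma,\zeta t)\le\beta$.

For good $\sigma$, the function $f_\sigma$ belongs to $K^p_l$. This follows from Lemma 2.5 with $k=n$ and these three estimates:

- For $j\le n-2$, one has $w(f_\sigma,2^{-l(j)})\le2\alpha<2^{-j}$.
- For large $c_2$, one has $2^{-l(n-1)}\le\beta r/(2d)$. So (11) and (4) give $w(f_\sigma,2^{-l(n-1)})\le\alpha\gamma<2^{1-n}$.
- By (4) and the choice of $c_3$, one has $\|f_\sigma-\tau_hf_\sigma\|_p\le\alpha d|h|/(\zeta t)\le2^{l(n)-n-1}|h|$.

Now fix a center $v\in L^p(\Omega)$. Truncate $r^{d/p}v/\alpha$ to $[-1,1]$, and let $v_\nu$ be the mean of the truncated function on $Q_\nu$. If $\|f_\sigma-v\|_p\le2^{-n}$, then $\|g_\sigma-v/\alpha\|_p\le1-2\beta$. Truncation does not increase the distance to $\pm1$, so Hölder's inequality on $U$ gives
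$$\frac1N\sum_\nu(1-\sigma_\nu v_\nu)\le1-2\beta.$$
By (10), this holds for at most a fraction $e^{-2\beta^2N}$ of all $\sigma$. At least half of all $\sigma$ are good. So covering $K^p_l$ takes at least $\frac12e^{2\beta^2N}$ balls, and for large $N$,
$$|K^p_l|(n)\ge\beta^2N=\beta^22^{-dc_3}\,2^{d\,l(n)}.\qquad∎$$

## Conclusion

For $1<p<\infty$, the quantity $2^{d\,l(n)}$ measures, up to constant factors, both the number of bits needed to describe a function with modulus $l$ to precision $2^{-n}$ and the number of box integrals needed to approximate it. In particular, the norm is computable in exponential time without nesting of $l$ for $\xi_p$ itself, so the auxiliary representation used for this purpose in [Ste17] is not needed.

For $p=1$ the entropy is determined just as sharply, but the number of queries is not. The proof in Section 4.2 uses medians and quartiles, which box integrals do not provide. Whether the shifts in Theorem 2.4 can be removed for $p=1$ is left open.

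Proposition 3.5 marks a limit of Definition 3.1. Near a slanted boundary, few box integrals of a function do not determine the box integrals of its derivatives. For computations with derivatives on such domains, names have to carry more information, for instance the box integrals of the derivatives themselves.
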